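# Chern-Simons Gauge Theory on General Orbifolds: Singular Graphs from Wilson Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hořava reduced Chern-Simons theory on three-dimensional $\mathbb Z_2$ orbifolds to the theory on manifolds, by replacing the singular locus with Wilson lines. Here the reduction is extended to all oriented three-orbifolds, whose singular loci are trivalent graphs. For every simple, simply connected gauge group and every level, three such lines can be joined at a vertex in at most one way. At sufficiently divisible levels, the junctions correspond exactly to flat bundles around the vertex. A second construction needs no gauge group. In any modular category, Dehn filling identifies a singular line of order prime to the conductor with a single Wilson line, a Galois conjugate of the vacuum. Its framing anomaly is gravitational, and cyclic quotients of Seifert manifolds obey an exact covering formula. The dihedral, tetrahedral and octahedral junctions of these lines exist and are unique in every modular category; the icosahedral case is proved for ${\rm PSU}(r)$. An arithmetic constraint on modular data follows.

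## 1. Introduction

Orbifolds entered three-dimensional topology together with Dehn filling, in the work of Thurston [1]. They are natural spacetimes for a topological field theory, which has no local excitations that could be lost at a singularity.

Hořava [2] formulated Chern-Simons (CS) gauge theory [3] on $\mathbb Z_2$ orbifolds. He argued that each singular circle can be replaced by a sum of Wilson lines, one for each allowed holonomy, and that this gives a three-dimensional description of open and unoriented strings. The worldsheet side of his proposal has since become a complete construction of rational conformal field theory correlators [4,5].

To my knowledge, the spacetime side has not had a similar development. (The "orbifolds" of [6] are gaugings of defects on smooth spacetimes.) Three problems remain.

1. The singular locus of a general orbifold has vertices, and one must say how the Wilson lines are joined there.
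2. Wilson lines need a framing, which an orbifold does not supply. In [2] this is resolved for thickened worldsheets, and for ${\rm SU}(2)$ at levels divisible by four. The general case is left open.
3. The prescription refers to a gauge group, although the quantum theory on manifolds depends only on a modular category.

In this paper I solve the first problem for all simple, simply connected gauge groups, at all levels and for all oriented orbifolds. I then give a second construction that addresses all three problems, for any modular category, when the isotropy orders are prime to the conductor. Its starting point is that a singular circle of order $n$ is a Dehn filling along the non-primitive slope $(n,0)$. The quantum theory sees slopes only modulo a fixed integer, and modulo that integer the slope $(n,0)$ is primitive.

Several earlier results are close to this idea. The main tool is the congruence property of the modular representation [7–10]. Invariance of quantum invariants under congruent surgeries was studied by Lackenby and Gilmer [11], and the surgery formula for Seifert manifolds is standard [12]. Gilmer [13] and Qazaqzeh [14] related the invariants of a manifold and its quotient by congruences modulo a prime; the covering formula below is an equality, for a narrower class of actions. Its simplest order-two consequence, equation (4.9), amounts to a formula of Coste and Gannon [7, §2.5]. I have not seen the general covering formula or the tetrahedral, octahedral and icosahedral identities elsewhere.

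The data needed for the reduction are described in §2. Gauge theories are treated in §3, and general modular categories in §4. Examples and an application are given in §5. Two proofs that use conformal blocks are placed in the appendices.

## 2. Chern-Simons Theory and the Singular Graph

I use CS theory in the form given by Reshetikhin and Turaev [15]. It is specified by a modular category $\mathcal C$ over $\mathbb C$, whose simple objects $\lambda$ label Wilson lines. The vacuum is denoted by $0$, and the twists by $\theta_\lambda=e^{2\pi ih_\lambda}$. A closed oriented surface with labelled points has a Hilbert space $\mathcal H(\Sigma;\lambda_1,\dots,\lambda_r)$, and
$$N(\lambda,\mu,\nu)=\dim\mathcal H(S^2;\lambda,\mu,\nu)$$
are the fusion multiplicities.

The amplitude of a mapping torus is a trace. In particular, the amplitude of $\Sigma\times S^1$, with Wilson lines along $S^1$, is $\dim\mathcal H$. Changes of framing multiply amplitudes by roots of unity, and I write $A\doteq B$ when $A$ is $B$ times a root of unity.

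An oriented three-orbifold $\mathcal O$ is locally $\mathbb R^3/\Gamma$, with $\Gamma\subset{\rm SO}(3)$ finite. Its underlying space $X_{\mathcal O}$ is a manifold. The singular locus consists of circles and edges with isotropy $\mathbb Z_n$, and of trivalent vertices. The orders at a vertex form a *spherical triple*,
$$(n_1,n_2,n_3)=(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).\tag{2.1}$$
The isotropy group of the vertex is the dihedral, tetrahedral, octahedral or icosahedral group
$$\Gamma=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_i^{n_i}=\gamma_1\gamma_2\gamma_3=1\rangle .$$

A reduction to manifolds needs two ingredients. The first is an object $L_n$ for each order $n$, with a chosen isomorphism to its dual. The second is a state on the small sphere around each type of vertex, that is, a vector in the *junction space*
$$J_\Gamma={\rm Hom}(0,L_{n_1}\otimes L_{n_2}\otimes L_{n_3}).\tag{2.2}$$
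Frame the singular locus, making it a ribbon graph, and label it by these data. If $W_{\rm sing}$ is the resulting Wilson network, the correlation functions of observables $\Phi$ are defined by
$$\langle\Phi\rangle_{\mathcal O}=\langle\Phi\;W_{\rm sing}\rangle_{X_{\mathcal O}}.\tag{2.3}$$
They obey the gluing law along two-dimensional orbifolds, because the theory on manifolds obeys it along punctured surfaces.

The issue is the size of (2.2). If it vanished, so would every amplitude with such a vertex. If three given Wilson lines had several couplings, the theory would need new input that the $L_n$ do not provide. We will see that the list (2.1) avoids both difficulties.

## 3. Quantization with a Simply Connected Gauge Group

Let $G$ be compact, simple and simply connected, and let $k\ge1$ be the level. Long roots have square length two, and the invariant form identifies the Cartan subalgebra with its dual. A Wilson line with integrable weight $\lambda$ is a source of holonomy in the conjugacy class of
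$$u_\lambda=\exp(2\pi i\lambda/k).$$
Hořava's rule, written for any order $n$, is
$$L_n=\bigoplus_{\lambda:\ u_\lambda^n=1}\lambda .\tag{3.1}$$
For ${\rm SU}(2)$ and $n=2$ it gives his spins $0$ and $k/2$. In this section I take (3.1) as given.

### 3.1. Junctions and Flat Bundles

**Theorem 1.** *Let $(n_1,n_2,n_3)$ be a spherical triple with group $\Gamma$. Let $\lambda_1,\lambda_2,\lambda_3$ be integrable weights, with holonomies $u_1,u_2,u_3$.*

*(a) If each $u_i^{n_i}$ is central, then $N(\lambda_1,\lambda_2,\lambda_3)\le1$.*

*(b) If each $u_i^{n_i}=1$ and $N(\lambda_1,\lambda_2,\lambda_3)=1$, there is a homomorphism $\Gamma\to G$ sending each $\gamma_i$ to a conjugate of $u_i$. Such a homomorphism is unique up to conjugation.*

*(c) If $|\Gamma|$ divides $k$ and such a homomorphism exists, then $N(\lambda_1,\lambda_2,\lambda_3)=1$. At these levels, therefore,*
$$\dim J_\Gamma=\#\big({\rm Hom}(\Gamma,G)/G\big).\tag{3.2}$$

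This is what the relation between conformal blocks, equivariant bundles and flat connections [16] leads one to expect. Appendix A gives a direct proof, which includes weights on all walls of the alcove.

By part (a), the rule (3.1) extends to all oriented orbifolds with no choice of coupling. The only freedom is one multiplicative constant for each allowed flat bundle around a vertex, which is a local counterterm. The condition in (c) says that the level $k/|\Gamma|$ on the local covering space is an integer.

### 3.2. Open String Spectra

In [2], the spectrum of the open string is obtained by fusing the two singular lines of order two in the thickened string. Every $u_\mu$ has finite order, and $(2,2,n)$ is spherical for every $n$. Theorem 1(a) therefore gives
$$N(\lambda_1,\lambda_2,\mu)\le1\quad\text{for all }\mu,\qquad\text{if }u_{\lambda_1}^2\text{ and }u_{\lambda_2}^2\text{ are central}.\tag{3.3}$$
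Thus, for every $G$, a primary occurs at most once between two given endpoint holonomies. All degeneracy of primaries in the open sector is Chan-Paton degeneracy. This also covers the twisted models, such as the spin $k/4$ line that describes Ishibashi's model in [2].

### 3.3. The Framing Problem

For ${\rm SU}(2)$ and $n=2$, the twists in (3.1) are trivial when four divides $k$. No other case behaves in this way.

Put $\lambda=k\xi$, and let $\rho$ be the Weyl vector and $h^\vee$ the dual Coxeter number. From $h_\lambda=(\lambda,\lambda+2\rho)/2(k+h^\vee)$ and $\sum_{\alpha>0}(\alpha,\xi)^2=h^\vee(\xi,\xi)$ we get
$$h_{k\xi}=\frac k2(\xi,\xi)+a(\xi)-\frac{h^\vee a(\xi)}{k+h^\vee},\qquad a(\xi)=\frac12\sum_{\alpha>0}(\alpha,\xi)\big(1-(\alpha,\xi)\big).\tag{3.4}$$
Here $a(\xi)>0$ unless the holonomy is central. For a fixed non-central holonomy of finite order, the first two terms have bounded denominators, while the third is non-zero and tends to zero. Hence $h_{k\xi}$ is an integer for only finitely many $k$.

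Unless $G={\rm SU}(2)$ and $n=2$, the element $\exp(2\pi i\alpha^\vee/n)$ is non-central for a suitable coroot $\alpha^\vee$. So for all large multiples $k$ of $n$, the object $L_n$ contains both the vacuum and a line with non-trivial twist. A change of framing then changes the relative phases of the sectors, and the framing must be kept as part of the spacetime. This motivates a second construction.

## 4. The Singular Locus as a Galois Conjugate of the Vacuum

From now on $\mathcal C$ is any modular category. Its *conductor* $\ell_0$ is the least common order of the twists.

### 4.1. Arithmetic of the Torus

The Hilbert space of the torus has a basis $|\lambda\rangle$, given by solid tori with a Wilson line along the core. The projective action of ${\rm SL}_2(\mathbb Z)$ on it lifts to a linear representation $R$. The matrices
$$s=R\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=R\begin{pmatrix}1&1\\0&1\end{pmatrix}=\kappa^{-1}{\rm diag}(\theta_\lambda)$$
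are the usual modular matrices up to roots of unity. The constant $\kappa$ is $e^{2\pi ic/24}$ times a twelfth root of unity, which can be chosen freely; $c$ is the central charge.

I use the following result [10, Theorem II]. Let $\ell$ be the order of $t$.

- We have $\ell_0\mid\ell\mid12\ell_0$. The representation $R$ factors through ${\rm SL}_2(\mathbb Z/\ell)$, and its matrix entries lie in $\mathbb Q(\zeta_\ell)$.
- For $n$ prime to $\ell$, let $\sigma_n$ be the automorphism $\zeta_\ell\mapsto\zeta_\ell^n$. Then $G_n=R({\rm diag}(n,n^{-1}))$ is a signed permutation matrix, and $\sigma_n(s)=G_ns$.

The part of $\kappa$ whose order is prime to $\ell_0$ is a twelfth root of unity, and I choose the lift so as to remove it. Then $\ell$ and $\ell_0$ have the same prime divisors. **Throughout §4, all isotropy orders are prime to the conductor**, and their inverses are taken modulo $\ell$.

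With $\delta_n={\rm diag}(n,1)$ we have
$$\sigma_n\big(R(\gamma)\big)=R(\delta_n\gamma\delta_n^{-1}),\tag{4.1}$$
since this holds for $s$ and $t$. Define
$$G_n|\lambda\rangle=\pm|\lambda^{(n)}\rangle,\qquad X_n=0^{(n)}.\tag{4.2}$$
Then $X_n^{(m)}=X_{nm}$. Each $X_n$ is self-dual, because $G_n$ commutes with the charge conjugation $\pm s^2$. The equation $\sigma_n(s)=G_ns$ gives
$$\sigma_n(s_{X_n\mu})=\pm s_{0\mu},\tag{4.3}$$
with a sign independent of $\mu$. This characterizes $X_n$, since $s$ is invertible.

### 4.2. The Singular Locus from Dehn Filling

Let $\mathsf m,\mathsf l$ be the meridian and longitude of a framed knot. The filling of slope $(p,q)$ imposes the relation $\mathsf m^p\mathsf l^q=1$. For coprime $p,q$ it is a smooth solid torus. With a suitable orientation convention for slopes, it prepares the state $R(\gamma)|0\rangle$ up to a root of unity, where $\gamma\in{\rm SL}_2(\mathbb Z)$ has first column $(p,q)$. Up to a root of unity, this state depends only on $(p,q)$ modulo $\ell$.

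A singular circle of order $n$ is the filling of slope $(n,0)$. There is only one way to extend the periodicity to this slope.

**Theorem 2.** *Every smooth filling with $(p,q)\equiv(n,0)\pmod\ell$ prepares the state $|X_n\rangle$, up to a root of unity. Thus periodicity in the slope forces*
$$L_n=X_n.\tag{4.4}$$
*With this choice, let $\mathcal O$ have a singular link with orders $n_j$, and let $M$ be the manifold obtained from its exterior by the fillings $(n_j,\ell)$. Then $\langle\Phi\rangle_{\mathcal O}\doteq\langle\Phi\rangle_M$, with one root of unity for all observables $\Phi$ in the exterior.*

*Proof.* Modulo $\ell$, the matrix $\gamma$ is upper triangular with diagonal $(n,n^{-1})$. So $R(\gamma)=G_nt^x$ for some $x$, and $R(\gamma)|0\rangle=\pm\kappa^{-x}|X_n\rangle$. The slope $(n,\ell)$ is primitive, so such fillings exist. Pairing with the state of the exterior gives the last assertion. ∎

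### 4.3. Framing of the Singular Locus

Conjugating by ${\rm diag}(n,n^{-1})$ gives $G_n^{-1}tG_n=t^{1/n^2}$. Applying this to the vacuum, we find
$$\theta_{X_n}=\kappa^{\,1-1/n^2}.\tag{4.5}$$
A change of framing is now an overall phase, and its exponent has a geometric meaning. For a closed oriented four-orbifold $W$, singular along disjoint surfaces $F_j$ of orders $n_j$, the signature theorem [17] reads
$$\int_Wp_1=3\,{\rm sign}(W)-\sum_j\Big(1-\frac1{n_j^2}\Big)F_j\cdot F_j .$$

Suppose that $\mathcal O$ has a singular link and bounds a four-orbifold $W$ of this kind. Let $e_j$ be the self-intersection of $F_j$ relative to the framing of the link. A positive twist of the framing raises $e_j$ by one and multiplies $Z(\mathcal O)$ by (4.5). Hence
$$Z(\mathcal O;W)=\kappa^{\,3\,{\rm sign}(W)-\sum_j(1-1/n_j^2)e_j}\,Z(\mathcal O)\tag{4.6}$$
does not depend on the framing of the link. By additivity of the signature, two choices $W$ and $W'$ give amplitudes that differ by $\kappa^{p_1}$, where $p_1$ is evaluated on $W\cup-W'$.

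The anomaly of the singular locus is thus exactly the orbifold contribution to the usual gravitational anomaly, the one described on manifolds by Atiyah's 2-framings [18]. A role for 2-framings was suggested in [2, §3.2].

### 4.4. A Covering Formula

Classically, the action on an $m$-fold cover is $m$ times the action on the orbifold, so passing to the cover raises $e^{iS}$ to the $m$-th power. The following is an exact quantum counterpart.

Let $M$ be closed, connected and oriented, with an effective circle action without fixed points. Let finitely many orbits carry simple Wilson lines, and give all other orbits the label $0$. Take $\mathbb Z_m\subset S^1$, with $m$ prime to $\ell$. If an orbit has label $\lambda$ and its points have stabilizer of order $d$ in $\mathbb Z_m$, give its image in $M/\mathbb Z_m$ the label $\lambda^{(d)}$. For $\lambda=0$ this is (4.4).

**Theorem 3.** *With these labels,*
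$$Z(M)\doteq\sigma_m\big(Z(M/\mathbb Z_m)\big).\tag{4.7}$$

The proof shows that both amplitudes lie in $\mathbb Q(\zeta_\ell)$ up to roots of unity, so the right side makes sense.

*Proof.* Remove invariant neighbourhoods of $r\ge1$ orbits, including all exceptional and all labelled ones. The rest is $\Sigma_0\times S^1$, where $\Sigma_0$ is the orbit surface $\Sigma$ minus $r$ discs. On the $j$-th boundary torus, use the basis formed by the boundary of the removed disc and the fibre. The $j$-th solid torus is attached by a matrix $\gamma_j$, whose first column $(a_j,b_j)$ is its meridian, with $a_j>0$. Expanding its state in Wilson lines along the fibres of $\Sigma\times S^1$ gives
$$Z(M)\doteq\sum_{\nu_1,\dots,\nu_r}\dim\mathcal H(\Sigma;\nu_1,\dots,\nu_r)\prod_jR(\gamma_j)_{\nu_j\lambda_j}.$$

The quotient map is injective on the section $\Sigma_0$ and has degree $m$ on the fibre. It sends the $j$-th meridian to
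$$(a_j,mb_j)=d_j\,(a_j',b_j'),\qquad d_j=\gcd(a_j,m).$$
Here $(a_j',b_j')$ is the meridian in the quotient, and $d_j$ is the order of the stabilizer in $\mathbb Z_m$. So $Z(M/\mathbb Z_m)$ is given by the same sum, with labels $\lambda_j^{(d_j)}$ and with matrices $\gamma_j'$ whose first columns are $(a_j',b_j')$.

Now apply $\sigma_m^{-1}$ to the sum for $Z(M)$. The dimensions are integers and do not change. By (4.1), $\gamma_j$ is replaced by $\delta_m^{-1}\gamma_j\delta_m$, whose first column is $(a_j,mb_j)$. The matrix $\gamma_j'\,{\rm diag}(d_j,d_j^{-1})$ has the same first column, so the two differ on the right by an upper unipotent matrix. Therefore
$$R(\delta_m^{-1}\gamma_j\delta_m)|\lambda_j\rangle=R(\gamma_j')\,G_{d_j}t^{x_j}|\lambda_j\rangle\doteq R(\gamma_j')|\lambda_j^{(d_j)}\rangle ,$$
and the two sums agree up to a root of unity. ∎

Let $f$ be an orientation-preserving diffeomorphism of order $m$ of a closed connected labelled surface $\widetilde\Sigma$, preserving the labels. Its mapping torus $(\widetilde\Sigma\times S^1)/\mathbb Z_m$ has a circle action, whose quotient by $\mathbb Z_m\subset S^1$ is $(\widetilde\Sigma/f)\times S^1$. The amplitude of this quotient is an integer, so Theorem 3 gives
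$$\big|{\rm Tr}_{\mathcal H(\widetilde\Sigma)}f\big|=\dim\mathcal H(\widetilde\Sigma/f).\tag{4.8}$$
The quotient surface is labelled by the rule $\lambda\mapsto\lambda^{(d)}$.

### 4.5. Junctions

**Theorem 4.** *In every modular category, whenever the orders involved are prime to the conductor,*
$$N(X_2,X_2,X_n)=N(X_2,X_3,X_3)=N(X_2,X_3,X_4)=1.$$
*In ${\rm PSU}(r)_k$, with $\gcd(r,k)=1$ and $r+k$ prime to $30$, we also have $N(X_2,X_3,X_5)=1$.*

Here ${\rm PSU}(r)_k$ is the modular subcategory of ${\rm SU}(r)_k$ formed by the weights in the root lattice [19].

*Proof.* The operator in (4.8) has finite order, since its $m$-th power is a framing phase. So if $\mathcal H(\widetilde\Sigma)$ has dimension zero or one, $\mathcal H(\widetilde\Sigma/f)$ has the same dimension. We apply this to three rotations of the sphere about its polar axis.

First place a label $\lambda$ at two opposite points of the equator, and rotate by $\pi$. The poles acquire the label $X_2$, so
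$$N(X_2,X_2,\lambda)=\dim\mathcal H(S^2;\lambda,\lambda)=\begin{cases}1&\lambda\text{ self-dual},\\0&\text{otherwise}.\end{cases}\tag{4.9}$$
Taking $\lambda=X_n$ gives the dihedral case.

Next place $X_2$ at three equally spaced points of the equator. By the dihedral case, the Hilbert space is one-dimensional. Rotation by $2\pi/3$ gives $N(X_2,X_3,X_3)=1$.

Finally place $X_2$ at the north pole and $X_3$ at two opposite points of the equator. By the tetrahedral case, the Hilbert space is again one-dimensional. Rotate by $\pi$. The north pole acquires the label $X_2^{(2)}=X_4$ and the south pole the label $X_2$, so $N(X_2,X_3,X_4)=1$.

The icosahedral group is not solvable and is not reached by such cyclic steps. That case is proved in Appendix B. ∎

In all these cases, (2.3) defines the theory uniquely up to one constant for each type of vertex.

Once these constants are fixed, the ribbon structure affects amplitudes only through roots of unity. A twist of an edge contributes (4.5), and a reversal of an edge contributes a sign. A change at a vertex acts on the line $J_\Gamma$ through the label-preserving mapping class group of the three-holed sphere, in which the boundary twists generate a subgroup of finite index. In particular, $|Z(\mathcal O)|$ is an invariant of the unframed orbifold.

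## 5. Examples and an Application

### 5.1. Gauge Group SU(3)

Take $k=4$ and $\Gamma=\mathbb Z_2\times\mathbb Z_2$. The rule (3.1) gives $L_2=\mathbf 1\oplus\mathbf{27}$. Classically, three copies of $\mathbf{27}$ have three invariant couplings, but only one survives at level four. Hence $\dim J_\Gamma=1+3+1=5$.

If $\chi_1,\chi_2,\chi_3$ are the non-trivial characters of $\Gamma$, the homomorphisms to ${\rm SU}(3)$ are the trivial one, the three sums $1\oplus\chi_i\oplus\chi_i$, and $\chi_1\oplus\chi_2\oplus\chi_3$. This agrees with (3.2).

### 5.2. The SO(3) Theories

Take the integer spins of ${\rm SU}(2)_k$, with $K=k+2$ odd. By (4.3), $X_n$ has the integer spin $j$ determined by
$$n(2j+1)\equiv\pm1\pmod K.$$
For $K=11$, the lines $X_2,X_3,X_4,X_5$ have spins $2,3,1,4$. All spherical triples of these are allowed by the fusion rules, while the hyperbolic triple $(2,4,5)$ is forbidden. By (4.9), the open string of this orbifold theory contains each integer spin exactly once.

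As a check of the phases, take the Fibonacci category, with $c=14/5$ and one non-trivial object $\tau$. Here $X_2=X_3=\tau$, $X_4=X_6=0$, and $\kappa=e^{2\pi i/5}$. Since $1-1/4\equiv2\pmod5$, equation (4.5) gives the known weight $h_\tau=2/5$.

The torus has rotations of orders $2,3,4,6$. Their quotients are spheres with cone points $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, whose Hilbert spaces have dimensions $2,1,0,1$. These are the moduli of the traces of $s^2$, $(st)^2$, $s$ and $st$, as (4.8) requires.

### 5.3. A Constraint on Modular Data

The existence of the junctions restricts the theory on manifolds. Let $D^2=\sum_\lambda d_\lambda^2$, where the $d_\lambda$ are the quantum dimensions.

**Corollary.** *Let $\mathcal C$ be unitary, with conductor prime to $6$ and $D^2$ irrational. Then neither $2$ nor $3$ splits completely in $\mathbb Q(D^2)$. If this field is quadratic, its discriminant is congruent to $5$ modulo $24$.*

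*Proof.* Suppose that $p\in\{2,3\}$ splits completely. Then $\sigma_p$ fixes $s_{00}^2=\pm D^{-2}$. By (4.3), $X_p$ has quantum dimension one, so it is invertible. It is also self-dual, so its monodromy with any simple object is $\pm1$. This monodromy is a ratio of twists and has odd order, so it is trivial. Modularity gives $X_p=0$.

If $p=3$, the identity $N(X_2,X_3,X_3)=1$ now gives $X_2=0$. In both cases, $N(X_2,X_2,X_n)=1$ gives $X_n=0$ for every $n$ prime to $\ell$. By (4.3), $D^2$ is then rational, a contradiction.

In the quadratic case, $2$ and $3$ are unramified and hence inert. So the discriminant is $5$ modulo $8$ and $2$ modulo $3$. ∎

## 6. Concluding Remarks

The reduction of CS theory on orbifolds to Wilson lines extends from $\mathbb Z_2$ links to all oriented singular graphs. For simple, simply connected gauge groups it needs no new couplings, although the singular locus must in general be framed. For isotropy prime to the conductor, the modular category itself selects a line. That line has a gravitational framing anomaly and obeys an exact covering formula.

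The two constructions are different extensions of the theory on manifolds. The first contains the ${\rm SU}(2)$ model of [2]. The second does not, since that model has even conductor. In both, (2.3) is a definition; I have not derived it from a functional integral, and the constants at the vertices are left free.

The identity $N(X_2,X_3,X_5)=1$ is proved here only for ${\rm PSU}(r)$. Whether it holds in every modular category with conductor prime to $30$ remains open.

## Appendix A: Conformal Blocks on Spherical Orbifolds

This appendix proves Theorem 1.

Let $\pi:\widetilde B=\mathbb P^1\to B=\mathbb P^1/\Gamma$ be the quotient map, with branch points $p_1,p_2,p_3$. Let $U$ be their complement and $\widetilde U=\pi^{-1}(U)$. Choose a local coordinate $t_i$ at $p_i$, and a coordinate $z$ with $z^{n_i}=t_i$ at each point above it. Write $\mathfrak g$ for the complex Lie algebra, and put
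$$\mathfrak L=\bigoplus_i\mathfrak g((t_i)),\qquad\mathfrak g_U=\mathfrak g\otimes\mathcal O(U)\subset\mathfrak L .$$
The central extension of $\mathfrak L$ has cocycle $\sum_i{\rm Res}(dX,Y)$, which vanishes on $\mathfrak g_U$.

I use three standard facts [20].

- If $H=\bigotimes_iH_{\lambda_i}$ is the product of the integrable modules, then $N(\lambda_1,\lambda_2,\lambda_3)=\dim H/\mathfrak g_UH$.
- An integrable highest weight module is irreducible.
- Each $g\in G_{\mathbb C}((t))$ is implemented on $H_\lambda$ by an invertible operator $\tilde g$, with
$$\tilde gX\tilde g^{-1}={\rm Ad}(g)X+k\,{\rm Res}(g^{-1}dg,X).\tag{A.1}$$

I also use the following observation.

**Lemma.** *Let a level $k$ module $H$ be generated by a common eigenvector $v$ of a subalgebra $\mathfrak p\subset\mathfrak L$. If $\mathfrak L=\mathfrak g_U+\mathfrak p$, then $\dim H/\mathfrak g_UH\le1$.*

Indeed, the Poincaré-Birkhoff-Witt theorem gives $H=\mathcal U(\mathfrak g_U)v$.

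### A.1. A Spanning Set of Eigenvectors

Put $\xi_i=\lambda_i/k$. Let $G'$ be $G_{\mathbb C}$ if all $u_i^{n_i}=1$, and the adjoint group otherwise. Then $t_i^{\xi_i}=z^{n_i\xi_i}$ is a loop in $G'$.

Consider those $X\in\mathfrak g((t))$ for which ${\rm Ad}(t^\xi)X$ is regular in $z$. They form a subalgebra, which contains $e_\alpha t^m$ exactly when $(\alpha,\xi)+m\ge0$. It contains all positive affine root vectors. The negative ones that it contains satisfy $(\alpha,\lambda)+km=0$, so by integrability they also annihilate the highest weight vector $v_\lambda$. Thus every such $X$ acts on $v_\lambda$ by the scalar $k\,{\rm Res}(\xi\,dt/t,X)$.

For Laurent polynomial loops $g=(g_1,g_2,g_3)$, put $v_g=\bigotimes_i\tilde g_iv_{\lambda_i}$ and $f_i=g_it_i^{-\xi_i}$. Let $\mathfrak p_g$ consist of those $Y\in\mathfrak L$ for which each ${\rm Ad}(f_i^{-1})Y_i$ is regular in $z$. By (A.1),
$$Yv_g=-k\sum_i{\rm Res}_{t_i}(df_i\,f_i^{-1},Y_i)\;v_g,\qquad Y\in\mathfrak p_g.\tag{A.2}$$
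The span of the $v_g$ is stable under the exponentials of the locally nilpotent operators $e_\alpha t_i^m$, and hence under those operators. By irreducibility it is all of $H$.

### A.2. Proof of Parts (a) and (b)

Suppose that $\psi\ne0$ is a $\mathfrak g_U$-invariant functional on $H$. Choose $g$ with $\psi(v_g)\ne0$. Glue the trivial $G'$-bundle on $\widetilde U$ to trivial bundles on the discs above the $p_i$, using the $f_i$ as local frames. A rotation of $z$ changes $f_i$ by a constant on the right. The result is therefore a $\Gamma$-equivariant bundle $P$ on $\widetilde B$.

Taking invariants in the Čech complex gives
$$H^0({\rm ad}\,P)^\Gamma=\mathfrak g_U\cap\mathfrak p_g,\qquad H^1({\rm ad}\,P)^\Gamma=\mathfrak L/(\mathfrak g_U+\mathfrak p_g).\tag{A.3}$$

The obstruction to a holomorphic connection on $P$ is its Atiyah class [21]. It is represented by the $\Gamma$-invariant cocycle $df_i\,f_i^{-1}$. By Serre duality, it is the functional on $H^0({\rm ad}\,P)$ that sends $Y$ to the sum of the residues of $(df\,f^{-1},Y)$ on $\widetilde B$.

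For invariant $Y$, this sum is $|\Gamma|$ times the sum in (A.2). It vanishes, because $\psi(Yv_g)=0$ and $\psi(v_g)\neq0$. An invariant functional that vanishes on invariant vectors is zero, by averaging. So $P$ has a holomorphic connection. Such a connection on a curve is flat, and $\widetilde B$ is simply connected, so $P$ is trivial.

Consequently $H^1({\rm ad}\,P)=0$. By (A.3) and the Lemma, $N\le1$. This proves (a).

Every holomorphic map $\mathbb P^1\to G'$ is constant, so $\Gamma$ acts on the trivial bundle through a homomorphism $\varphi:\Gamma\to G'$. In case (b), $G'=G_{\mathbb C}$, and the finite image can be conjugated into $G$. By construction $\varphi(\gamma_i)$ is conjugate to $u_i^{\pm1}$, with one sign for all $i$, fixed by conventions. The sign is immaterial: the automorphism $\gamma_1\mapsto\gamma_1^{-1}$, $\gamma_2\mapsto\gamma_2^{-1}$ of $\Gamma$ inverts all three conjugacy classes.

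For uniqueness, consider the multiplication map from the product of the three conjugacy classes to $G$. Its fibres are connected, because it is a group-valued moment map on a compact connected space and $G$ is simply connected [22, Theorem 7.2]. The fibre over the identity consists of homomorphisms from the finite group $\Gamma$, so it is a finite union of closed $G$-orbits. It is therefore a single orbit.

### A.3. Proof of Part (c)

Let $k=|\Gamma|k'$, and let $\varphi$ be given. The equivariant bundle that it defines descends to $U$. There it is trivial, as is every $G_{\mathbb C}$-bundle on a smooth affine curve [23]. So there is an algebraic map $h:\widetilde U\to G_{\mathbb C}$ with $h(\gamma x)=\varphi(\gamma)h(x)$. Near a point above $p_i$, equivariance gives
$$h=c_i\,t_i^{\xi_i}g_i^{-1}=c_if_i^{-1},$$
with $c_i$ constant and $g_i\in G_{\mathbb C}((t_i))$.

Place the vacuum module of level $k'$ at every point $x$ of $\widetilde B\setminus\widetilde U$. Let $Y\in\mathfrak L$ act on the tensor product by
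$$\sum_x\Big[({\rm Ad}(h)Y)_x+k'\,{\rm Res}_x(h^{-1}dh,Y)\Big].\tag{A.4}$$
By (A.1), this is an integrable representation. Each of the $|\Gamma|/n_i$ points above $p_i$ contributes $n_ik'$ to the level, so the level is $k$.

Let $\Omega$ be the product of the vacua. For $Y\in\mathfrak p_g$, the current ${\rm Ad}(h)Y$ is regular and annihilates $\Omega$. Since $h^{-1}dh=-df_i\,f_i^{-1}$, the vector $\Omega$ satisfies (A.2). After twisting by the $g_i$, it is thus a highest weight vector with weights $\lambda_i$. The submodule that it generates is isomorphic to $H$.

For $Y\in\mathfrak g_U$, the scalar terms in (A.4) cancel by the residue theorem, and ${\rm Ad}(h)Y$ is regular on $\widetilde U$. The vacuum conformal block on $\widetilde B$ is therefore invariant under $\mathfrak g_U$. It is non-zero on $\Omega$, so $N\ge1$.

Finally, when $n_i$ divides $k$, every conjugacy class with $u^{n_i}=1$ is the holonomy of exactly one integrable weight. Summing over the three classes gives (3.2). ∎

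## Appendix B: The Icosahedral Junction

This appendix proves the last assertion of Theorem 4. Put $K=r+k$, and let $n\in\{2,3,5\}$. The conductor of ${\rm PSU}(r)_k$ divides $K$. The method is the free fermion construction familiar from level-rank duality [24], applied equivariantly.

### B.1. The Weights

For $\lambda$ in the root lattice, the coordinates $x_1>\dots>x_r$ of $\lambda+\rho$ lie in $\frac{r-1}2+\mathbb Z$. Mark them as *particles* on the circle $(\frac{r-1}2+\mathbb Z)/K\mathbb Z$, and call the other $k$ sites *holes*. The numbers of holes between consecutive particles are the affine Dynkin labels. So the cyclic word of particles and holes determines a weight of ${\rm SU}(r)_k$ up to fusion with a power of the basic simple current $\mathcal J$.

Up to an overall constant,
$$s_{\lambda\mu}=\sum_{w\in S_r}{\rm sgn}(w)\,\zeta^{(w(\lambda+\rho),\,\mu+\rho)},$$
where $\zeta$ is a primitive $K$-th root of unity. The exponents lie in $(\rho,\rho)+\mathbb Z$, and are read modulo the odd number $K$.

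Put $Y_r=\{1-r,3-r,\dots,r-1\}$, and define $Y_k$ in the same way. The sites with $2nx\in Y_r$ modulo $K$ form a symmetric set. Their representatives with $|x|<K/2$ therefore define a weight in the root lattice. The automorphism $\sigma_n$ takes its row of $s$ to a multiple of the vacuum row, so by (4.3) this weight is $X_n$.

The sets $Y_r$ and $Y_k$ have opposite parity, and together they represent each residue modulo $K$ once. For every site we can thus write uniquely
$$2nx=y+Kj,$$
with $y\in Y_r$ for a particle of $X_n$, and $y\in Y_k$ for a hole.

The parity of $j$ determines whether the site is a particle or a hole. Elements of $Y_r$ and $Y_k$ differ by less than $K$, and two elements of the same set differ by less than $2K$. Hence $j$ is a non-decreasing function of $x$. It increases by $2n$ around the circle. If $KK'\equiv1\pmod{60}$, then
$$e^{\pi ij/n}=(-1)^{r-1}e^{-\pi iK'y/n}.\tag{B.1}$$

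Let $\widetilde\Gamma\subset{\rm SU}(2)$ be the binary icosahedral group. Let $V$ be the Galois conjugate of its defining representation under $\zeta_{60}\mapsto\zeta_{60}^{K'}$, and put
$$E={\rm Sym}^{r-1}V,\qquad F={\rm Sym}^{k-1}V.$$
Let $\tilde\gamma\in\widetilde\Gamma$ have eigenvalues $e^{\pm\pi i/n}$ in the defining representation. Equation (B.1) then says:

> *The cyclic word of $X_n$ is obtained by listing the eigenvalues of $\tilde\gamma$ around the unit circle, with multiplicity, writing a particle for each eigenvalue on $E$ and a hole for each eigenvalue on $F$.*

### B.2. The Conformal Block

Choose $d\equiv r-1\pmod2$, and consider on $\widetilde B$ the bundles
$$\mathcal E=E\otimes\mathcal O(d),\qquad\mathcal F=F\otimes\mathcal O(-1-d).$$
The centre of $\widetilde\Gamma$ acts trivially on both, since $K$ is odd. They are thus $\Gamma$-equivariant and descend to $U$, where we trivialize them.

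The bundle $\mathcal E\otimes\mathcal F\cong\mathcal O(-1)^{rk}$ has no cohomology. Taking invariants in its Čech complex gives
$$\bigoplus_i\mathbb C((t_i))^{rk}=\mathcal O(U)^{rk}\oplus\Lambda,\tag{B.2}$$
where $\Lambda$ consists of the invariant sections that are regular on the formal discs.

Form the fermionic Fock space of the left side [25]. It is an integrable level $k$ module for $\mathfrak L$, with $\mathfrak g=\mathfrak{sl}_r$ acting through $\mathcal E$. The subspace $\Lambda$ defines a vector $v$, and $\mathcal O(U)^{rk}$ defines a functional $\psi$. Since the two subspaces are complementary, $\psi(v)\neq0$.

An operator that preserves either subspace preserves the corresponding line. Because $\mathfrak g_U$ is perfect, it therefore annihilates $\psi$. Likewise, $v$ is an eigenvector of the algebra $\mathfrak p$ of invariant regular sections of $\mathfrak{sl}(\mathcal E)$ on the discs. The bundle $\mathfrak{sl}(\mathcal E)$ is trivial, so $\mathfrak L=\mathfrak g_U+\mathfrak p$, as in (A.3). By the Lemma, the module generated by $v$ has exactly one conformal block.

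It remains to identify this module. Work at a point with stabilizer of order $n$. Identify $\mathcal O(-1)$ with the square root of the canonical bundle, so that $\tilde\gamma$ multiplies $z^{1/2}$ and $dz^{1/2}$ by $e^{\pi i/n}$. Choose eigenbases $e_a$ of $E$ and $f_b$ of $F$. Choose exponents $\mu_a,\nu_b\in\frac12\mathbb Z$ such that $z^{\mu_a}e_a$ and $z^{\nu_b}f_b$ are invariant, with
$$\mu_1\ge\dots\ge\mu_r>\mu_1-n .$$
After multiplication by the appropriate powers of $(dz/z)^{1/2}$, these are frames of the descended bundles on the punctured disc.

In these frames $\mathfrak p$ contains the standard affine Borel subalgebra, so $v$ is a highest weight vector. The lattice $\Lambda$ contains $t^m$ times the $(a,b)$ basis vector exactly when
$$nm+\mu_a+\nu_b>0 .$$
The left side lies in $\frac12+\mathbb Z$ and never vanishes.

The $a$-th Dynkin label of $v$ counts the pairs $(b,m)$ that are filled for $a$ but not for $a+1$. It is therefore the number of points $-\nu_b$ modulo $n$ that lie between $\mu_{a+1}$ and $\mu_a$. The affine label counts the remaining points. The eigenvalues on $E$ and on $F$ are closed under inversion, so this is the cyclic word found in §B.1.

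The local frame differs from the global one by an element of ${\rm GL}_r((t))$, which permutes the affine Dynkin labels cyclically. We have thus shown that
$$N(\mathcal J^{c_1}X_2,\ \mathcal J^{c_2}X_3,\ \mathcal J^{c_3}X_5)=1$$
for some integers $c_i$. The $X_n$ have trivial $r$-ality, and $\mathcal J$ has $r$-ality $k$. Conservation of $r$-ality gives $k(c_1+c_2+c_3)\equiv0\pmod r$. Since $\gcd(r,k)=1$, the product of the three simple currents is the vacuum, and $N(X_2,X_3,X_5)=1$. ∎
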